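\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qb}{\overline{Q_T}}

\begin{document}

\title[A short proof for time-fractional HJ equations]{A short proof of well-posedness for Hamilton-Jacobi equations with Caputo's time-fractional derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giga and Namba proved that the periodic initial value problem for a Hamilton-Jacobi equation with a Caputo derivative of order less than one has a unique viscosity solution.
A short self-contained proof is given, under their assumptions and for their notion of solution.
Comparison is obtained from one doubling of variables, with no regularization and no passage to the limit inside the nonlocal term.
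Existence is obtained from a two-sided Perron method for continuous functions, with no semicontinuous envelopes and no stability lemma.
Their regularity theorem for transport equations is recovered as well.
\end{abstract}

\maketitle

\section{Introduction}
Fix $\alpha\in(0,1)$ and $T\in(0,\infty)$, and put $\T^d:=\R^d/\mathbb{Z}^d$ and $Q_T:=(0,T]\times\T^d$.
We study the equation
\begin{equation}\label{e:hj}
\partial_t^\alpha u+H(t,x,u,Du)=0\quad\text{in $Q_T$}
\end{equation}
with the initial condition
\begin{equation}\label{e:init}
u(0,\cdot)=u_0\quad\text{on $\T^d$.}
\end{equation}
Here $Du$ is the gradient in $x$, and
$$
\partial_t^\alpha f(t):=\frac{1}{\Gamma(1-\alpha)}\int_0^t\frac{f'(s)}{(t-s)^{\alpha}}\,ds
$$
is Caputo's derivative.
Functions on $\T^d$ are identified with periodic functions on $\R^d$.

Our aim is a simple proof of the well-posedness theorem of Giga and Namba \cite{gn}.
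We keep their hypotheses:
\begin{itemize}
\item[(A1)] $H\in C(\Qb\times\R\times\R^d)$;
\item[(A2)] $|H(t,x,r,p)-H(t,y,r,p)|\le\omega(|x-y|(1+|p|))$ for some modulus $\omega$ and all $t,x,y,r,p$;
\item[(A3)] $H$ is nondecreasing in $r$;
\item[(A4)] $u_0\in C(\T^d)$.
\end{itemize}
For regularity we strengthen (A2) and (A4), with constants $C_1,C_2>0$, to
\begin{itemize}
\item[(A2$'$)] $|H(t,x,r,p)-H(t,y,r,p)|\le C_1|x-y|(1+|p|)$;
\item[(A4$'$)] $|u_0(x)-u_0(y)|\le C_2|x-y|$.
\end{itemize}

Viscosity solutions of equations with Caputo's derivative were introduced by Allen \cite{a}.
Unique existence was proved independently in \cite{gn} and by Topp and Yangari \cite{ty}.
In \cite{gn} comparison rests on a preliminary lemma, in which time is doubled and the penalization is then removed by a limit inside the nonlocal term.
In \cite{ty} it rests on sup- and inf-convolutions in time (we rely here on the account in \cite{dqr}).
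Namba \cite{n} treats second order equations by a nonlocal version of Ishii's lemma.
All three papers obtain existence by Ishii's form of Perron's method \cite{i}.
That method has two parts: the upper envelope of a supremum of subsolutions is a subsolution, and the lower envelope of the maximal subsolution is a supersolution.
Namba simplifies the treatment of the nonlocal term in this method by proving the equivalence with a further definition, in which the whole operator acts on the test function.
Convergent schemes give another route to existence; see Giga, Liu and Mitake \cite{glm} and, for an obstacle problem, del Teso, Quir\'os and Rossi \cite{dqr}.
Several of these works cover more general equations than \eqref{e:hj}.

Let us describe our proof and the origin of its ingredients.
As in \cite{acv,a}, we continue $u$ to negative times by its initial value.
Then $\partial_t^\alpha$ becomes a translation invariant integral operator, of the kind studied in \cite{bi}; this is pointed out in \cite{n,lty}.
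As in \cite[Lemma 3.3]{cs} and \cite[Lemma 2.9]{gn}, the operator can be evaluated on $u$ itself at tested points.
We reprove this by one application of monotone convergence, and then use no other form of the definition.

For comparison we double time and space together, in the standard way \cite{cil}, and never undo the doubling.
At the maximum point the difference of the two nonlocal terms has a nonnegative integrand, because both times can be shifted back by the same amount.
The shifts that reach the initial data give a positive lower bound.
This last contribution is also the source of the contradiction in \cite{gn,n}, but here no limit is taken under the integral.

For existence we take the supremum $U$ of the \emph{continuous} subsolutions and the infimum $V$ of the \emph{continuous} supersolutions.
We prove only that $U$ is a supersolution.
By symmetry $V$ is a subsolution, and comparison gives $U=V$.
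This two-sided scheme is borrowed from the stochastic Perron method of Bayraktar and S\^irbu \cite{bs,bs2}.
It removes the first part of Ishii's method altogether, and what remains of the second part is one application of Fatou's lemma.

The Lipschitz bound in space is a consequence of comparison.
The H\"older bound in time is a condensed form of the Ishii-Lions argument \cite{il,bci}, which Ley, Topp and Yangari \cite{lty} applied to \eqref{e:hj} for coercive $H=H(x,p)$.

Thus the result below is known, and the contribution of this note is the shorter route to it.

\begin{theorem}\label{t:main}
Assume {\rm(A1)--(A4)}.
\begin{itemize}
\item[(i)] If $u\in USC(\Qb)$ is a viscosity subsolution and $v\in LSC(\Qb)$ is a viscosity supersolution of \eqref{e:hj}, and $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$ on $\Qb$.
\item[(ii)] Problem \eqref{e:hj}--\eqref{e:init} has exactly one viscosity solution $u\in C(\Qb)$. The map $u_0\mapsto u$ is nonexpansive in the maximum norm.
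\item[(iii)] If {\rm(A2$'$)} and {\rm(A4$'$)} hold, then there is a constant $C_3$ such that
$$
|u(t,x)-u(s,y)|\le C_3(|t-s|^\alpha+|x-y|)\quad\text{for all $t,s\in[0,T]$, $x,y\in\R^d$.}
$$
\end{itemize}
In particular, {\rm(ii)} and {\rm(iii)} hold for $\partial_t^\alpha u+b(t,x)\cdot Du=0$ if $b\in C(\Qb;\R^d)$ is Lipschitz continuous in $x$, uniformly in $t$, and $u_0$ is Lipschitz continuous.
\end{theorem}

This contains Theorem 1.1, Theorem 3.1 and Corollaries 3.4 and 4.3 of \cite{gn}.
The stability theorems in Section 5 of \cite{gn} and the explicit constants in its Section 6 are separate results, which we do not discuss.
No result from the papers cited above is used in the proofs.

Section \ref{s:def} recalls the definition of solutions and puts it in pointwise form.
Parts (i), (ii) and (iii) of Theorem \ref{t:main} are proved in Sections \ref{s:comp}, \ref{s:exist} and \ref{s:reg}.

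\section{Definition and properties of solutions}\label{s:def}

\subsection{Preliminaries}
The classes $USC(\Qb)$ and $LSC(\Qb)$ consist of the real-valued upper and lower semicontinuous functions.
Every function $u$ on $\Qb$ is extended by $u(t,x):=u(0,x)$ for $t<0$.
For $z=(t,x)$ and $\tau>0$ we write $z-\tau:=(t-\tau,x)$.
Define a measure on $(0,\infty)$ by
$$
d\nu(\tau):=\frac{\alpha}{\Gamma(1-\alpha)}\frac{d\tau}{\tau^{1+\alpha}}.
$$
It satisfies
\begin{equation}\label{e:nu}
\int_0^\infty\min\{\tau,1\}\,d\nu<\infty,\qquad\nu([t,\infty))=\frac{1}{t^{\alpha}\Gamma(1-\alpha)}.
\end{equation}
Whenever the Lebesgue integral is defined in $[-\infty,\infty]$, we set
$$
K[u](z):=\int_0^\infty\bigl(u(z)-u(z-\tau)\bigr)\,d\nu(\tau).
$$
For smooth $u$ this is $\partial_t^\alpha u(z)$, by integration by parts.

\subsection{Definition of solutions}
Let $\mathcal{C}^1$ be the set of $\phi\in C^1((0,T]\times\R^d)\cap C([0,T]\times\R^d)$ such that $\partial_t\phi(\cdot,x)\in L^1(0,T)$ for each $x$.
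For $z=(t,x)$ and $0<r\le t$ put
$$
E_r[\phi,u](z):=\int_0^r\bigl(\phi(z)-\phi(z-\tau)\bigr)\,d\nu+\int_r^\infty\bigl(u(z)-u(z-\tau)\bigr)\,d\nu.
$$
By \eqref{e:nu} this is the quantity $J_r[\phi](z)+K_r[u](z)$ of \cite{gn}, so the following is \cite[Definition 2.5]{gn}.

\begin{definition}[Viscosity solutions]\label{d:sol}
We call $u\in USC(\Qb)$ a \emph{subsolution} of \eqref{e:hj} if
$$
E_{t-a}[\phi,u](z)+H(z,u(z),D\phi(z))\le0
$$
whenever $\phi\in\mathcal{C}^1$, $0\le a<b\le T$, $B\subset\R^d$ is an open ball, and the maximum of $u-\phi$ over $[a,b]\times\overline B$ is attained at $z=(t,x)\in(a,b]\times B$.
\emph{Supersolutions} $u\in LSC(\Qb)$ are defined with minima and the reverse inequality.
A \emph{solution} is a continuous function with both properties.
\end{definition}

The substitution
\begin{equation}\label{e:sym}
u\mapsto-u,\qquad u_0\mapsto-u_0,\qquad H(t,x,r,p)\mapsto-H(t,x,-r,-p)
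\end{equation}
preserves all hypotheses and exchanges sub- and supersolutions.
So each statement about subsolutions has a counterpart for supersolutions, which we use without restating it.

\subsection{Properties of solutions}
Let $z=(t,x)$ with $0<t\le T$, and let $\phi$ be $C^1$ in a neighborhood of $z$ in $(0,T]\times\R^d$.
We say that $\phi$ \emph{tests $u$ from above} (resp.\ \emph{below}) at $z$ if, for some $r>0$, the maximum (resp.\ minimum) of $u-\phi$ over $[t-r,t]\times\overline{B_r(x)}$ is attained at $z$.
As in Definition \ref{d:sol}, nothing is required at times later than $t$.

\begin{lemma}[Pointwise form]\label{l:point}
Let $u\in USC(\Qb)$.
If $\phi$ tests $u$ from above at $z$, then $K[u](z)$ is defined in $(-\infty,\infty]$.
The function $u$ is a subsolution if and only if
\begin{equation}\label{e:sub}
K[u](z)+H(z,u(z),D\phi(z))\le0
\end{equation}
for all such $\phi$ and $z$.
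\end{lemma}

\begin{proof}
After multiplication by a cutoff, every test function belongs to $\mathcal{C}^1$.
Suppose that the maximum of $u-\phi$ over $[t-r,t]\times\{x\}$ is attained at $z$, that is,
$$
\phi(z)-\phi(z-\tau)\le u(z)-u(z-\tau)\quad\text{for $0<\tau\le r$.}
$$
As $\rho$ decreases from $r$ to $0$, the integrand of $E_\rho[\phi,u](z)$ increases to that of $K[u](z)$.
It is at least $-C\min\{\tau,1\}$ for $\rho=r$, since $\phi$ is continuous and $C^1$ near $z$, and $u$ is bounded above.
By monotone convergence,
$$
-\infty<E_r[\phi,u](z)\le E_\rho[\phi,u](z)\nearrow K[u](z)\quad\text{as $\rho\searrow0$.}
$$
Taking $r=t-a$, we see that \eqref{e:sub} implies the inequality of Definition \ref{d:sol}.
For the converse, apply the definition with $[a,b]=[t-\rho,t]$ and let $\rho\searrow0$.
\end{proof}

\begin{lemma}[Contact]\label{l:contact}
Let $v$ be a subsolution and let $w\in USC(\Qb)$ satisfy $w\ge v$ and $w(z)=v(z)$.
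Then $w$ satisfies \eqref{e:sub} for every $\phi$ that tests it from above at $z$.
In particular, the maximum of two subsolutions is a subsolution.
\end{lemma}

\begin{proof}
Such a $\phi$ also tests $v$ from above at $z$, and $K[w](z)\le K[v](z)$.
\end{proof}

\section{Comparison principle}\label{s:comp}

\begin{theorem}[Comparison]\label{t:comp}
Assume {\rm(A1)--(A3)}.
If $u$ is a subsolution, $v$ is a supersolution and $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$ on $\Qb$.
\end{theorem}

\begin{proof}
Suppose that $\theta:=\max_{\Qb}(u-v)>0$, and fix $R$ with $u\le R$ and $v\ge-R$.
Given $n\in\mathbb{N}$, use (A1) to choose $m\ge n$ so large that
\begin{equation}\label{e:m}
|H(t,y,r,p)-H(s,y,r,p)|\le\frac1n\quad\text{if $m|t-s|^2\le2R$, $|r|\le R$, $|p|^2\le8Rn$.}
\end{equation}
For $z=(t,x)$ and $\zeta=(s,y)$ in $(-\infty,T]\times\R^d$ set
$$
\Phi(z,\zeta):=u(z)-v(\zeta)-n|x-y|^2-m|t-s|^2.
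$$
Replacing $t$ and $s$ by their positive parts does not decrease $\Phi$.
Hence, by periodicity, $\Phi$ attains its maximum at a point with $t,s\in[0,T]$ and $x\in[0,1]^d$.
From now on $(z,\zeta)$ denotes this point, which depends on $n$.
Since $\Phi(z,\zeta)\ge\theta$,
\begin{equation}\label{e:pen}
\theta+n|x-y|^2+m|t-s|^2\le u(z)-v(\zeta)\le2R.
\end{equation}
Along a subsequence, $z$ and $\zeta$ therefore have a common limit $\hat z=(\hat t,\hat x)$.
By semicontinuity, $\limsup(u(z)-v(\zeta))\le(u-v)(\hat z)\le\theta$.
So \eqref{e:pen} gives $n|x-y|^2\to0$ and $(u-v)(\hat z)=\theta$.
Thus $\hat t>0$, and $t,s>0$ for large $n$.

The penalization tests $u$ from above at $z$, and its negative tests $v$ from below at $\zeta$, both with gradient $p:=2n(x-y)$.
By Lemma \ref{l:point}, $K[u](z)$ and $K[v](\zeta)$ are finite.
By \eqref{e:pen} we have $-R\le v(\zeta)<u(z)\le R$ and $|p|^2\le8Rn$.
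Hence Lemma \ref{l:point}, (A3), \eqref{e:m} and (A2) give
\begin{align*}
K[u](z)-K[v](\zeta)&\le H(s,y,u(z),p)-H(t,x,u(z),p)\\
&\le\frac1n+\omega\bigl(|x-y|+2n|x-y|^2\bigr)\to0.
\end{align*}

On the other hand, the integrand of $K[u](z)-K[v](\zeta)$ is
$$
\bigl(u(z)-v(\zeta)\bigr)-\bigl(u(z-\tau)-v(\zeta-\tau)\bigr)=\Phi(z,\zeta)-\Phi(z-\tau,\zeta-\tau)\ge0.
$$
For $\tau\ge T$ it is at least $\theta-(u(0,x)-v(0,y))$, and
$$
\limsup\,(u(0,x)-v(0,y))\le(u-v)(0,\hat x)\le0.
$$
Therefore $\liminf(K[u](z)-K[v](\zeta))\ge\theta\,\nu([T,\infty))>0$, a contradiction.
\end{proof}

\begin{corollary}[Uniqueness]\label{c:unique}
Assume {\rm(A1)--(A3)}.
Any two solutions $u$ and $v$ satisfy $|u-v|\le c:=\max_{\T^d}|u(0,\cdot)-v(0,\cdot)|$ on $\Qb$.
\end{corollary}

\begin{proof}
By (A3), $u-c$ and $v-c$ are subsolutions.
Compare them with $v$ and $u$.
\end{proof}

\section{Existence result}\label{s:exist}
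In this section we assume (A1)--(A4).
Let $S^-$ be the set of continuous subsolutions $v$ with $v(0,\cdot)\le u_0$, and $S^+$ the set of continuous supersolutions $v$ with $v(0,\cdot)\ge u_0$.
Define
$$
U:=\sup_{v\in S^-}v,\qquad V:=\inf_{v\in S^+}v.
$$

\begin{lemma}[Initial values]\label{l:init}
The functions $U$ and $V$ are bounded, $U$ is lower and $V$ is upper semicontinuous, $U\le V$, and $U(0,\cdot)=V(0,\cdot)=u_0$.
\end{lemma}

\begin{proof}
Let $g\in C^1(\T^d)$ with $g\le u_0$, and put $A:=\max_{\Qb}|H(t,x,g(x),Dg(x))|$.
The function $v(t,x):=g(x)-A\Gamma(1-\alpha)t^\alpha$ is nonincreasing in $t$.
Keeping only $\tau\ge t$ in the integral, we get $K[v]\le-A$ on $Q_T$ from \eqref{e:nu}.
Every test function for $v$ has gradient $Dg$ at the tested point, and $v\le g$, so $v\in S^-$ by (A3).
As $u_0$ is a uniform limit of such $g$, we obtain $U(0,\cdot)=u_0$.
Symmetrically, $S^+\ne\emptyset$ and $V(0,\cdot)=u_0$.
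Theorem \ref{t:comp} gives $U\le V$, so both functions are bounded.
They are semicontinuous because the members of $S^\pm$ are continuous.
\end{proof}

\begin{lemma}[Perron's method]\label{l:perron}
The function $U$ is a supersolution.
\end{lemma}

\begin{proof}
The relatively open sets $\{(z,r):r<v(z)\}\subset\Qb\times\R$, $v\in S^-$, have a countable subfamily with the same union.
Since $S^-$ is closed under finite maxima, there are $v_n\in S^-$ with $v_n\nearrow U$ pointwise.
As $v_n\ge v_k$ for $n\ge k$ and each $v_k$ is continuous,
\begin{equation}\label{e:dini}
\liminf_{n\to\infty}v_n(z_n)\ge U(z)\quad\text{whenever $z_n\to z$ in $(-\infty,T]\times\T^d$.}
\end{equation}

Let $\phi$ test $U$ from below at $\hat z=(\hat t,\hat x)$.
Only $D\phi(\hat z)$ enters the inequality to be proved, so we may assume that
\begin{equation}\label{e:strict}
\phi\in C^1(\Qb),\qquad\phi(\hat z)=U(\hat z),\qquad\phi<U\ \text{ on $([0,\hat t\,]\times\T^d)\setminus\{\hat z\}$.}
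\end{equation}
Indeed, add a constant to get $\phi(\hat z)=U(\hat z)$, and replace $\phi$ by $\chi\phi+(1-\chi)\inf U-\eta$.
Here $\chi\in[0,1]$ is a smooth cutoff with small support and equal to $1$ near $\hat z$, and $\eta\ge0$ is smooth on $\Qb$ and vanishes only at $\hat z$.
Now define on $\Qb$
$$
\phi_n:=\phi+\frac1n-n(t-\hat t\,)_+,\qquad w_n:=\max\{v_n,\phi_n\}.
$$
The compact sets $\{\phi_n\ge v_n\}$ decrease with $n$.
At a point common to all of them we have $t\le\hat t$ and $\phi\ge U$.
By \eqref{e:strict} they shrink to $\hat z$.
In particular $w_n(0,\cdot)=v_n(0,\cdot)\le u_0$ for large $n$.

Since $w_n(\hat z)>U(\hat z)$, we have $w_n\notin S^-$, so for large $n$ the continuous function $w_n$ is not a subsolution.
Thus $w_n$ violates \eqref{e:sub} for some test function at some point $z_n$.
By Lemma \ref{l:contact}, $w_n(z_n)=\phi_n(z_n)>v_n(z_n)$.
Hence $z_n\to\hat z$.
Also $w_n=\phi_n$ near $z_n$, so the test function has gradient $D\phi(z_n)$ there.
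By (A3),
\begin{equation}\label{e:fail}
K[w_n](z_n)+H\bigl(z_n,\phi(z_n)+\tfrac1n,D\phi(z_n)\bigr)>0.
\end{equation}
From $w_n\ge\phi_n$ and $w_n\ge v_n$ we get two bounds for the integrand of $K[w_n](z_n)$:
\begin{align*}
w_n(z_n)-w_n(z_n-\tau)&\le\phi(z_n)-\phi(z_n-\tau)\le C\min\{\tau,1\},\\
w_n(z_n)-w_n(z_n-\tau)&\le\phi(z_n)+\tfrac1n-v_n(z_n-\tau).
\end{align*}
The first is an integrable majorant independent of $n$.
By \eqref{e:dini}, the upper limit of the second is at most $U(\hat z)-U(\hat z-\tau)$.
Fatou's lemma gives $\limsup K[w_n](z_n)\le K[U](\hat z)$, and \eqref{e:fail} yields
\[
K[U](\hat z)+H(\hat z,U(\hat z),D\phi(\hat z))\ge0.\qedhere
\]
\end{proof}

\begin{theorem}[Existence]\label{t:exist}
We have $U=V$, and this function is a solution of \eqref{e:hj}--\eqref{e:init}.
\end{theorem}

\begin{proof}
By Lemma \ref{l:perron} and the symmetry \eqref{e:sym}, $U$ is a lower semicontinuous supersolution and $V$ is an upper semicontinuous subsolution.
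Both equal $u_0$ at $t=0$, so $V\le U$ by Theorem \ref{t:comp}.
By Lemma \ref{l:init}, $U=V$.
This function is thus continuous, a subsolution and a supersolution.
\end{proof}

Together with Corollary \ref{c:unique}, this proves Theorem \ref{t:main}(ii).

\section{Regularity results}\label{s:reg}
We now assume (A1), (A2$'$), (A3) and (A4$'$), and let $u$ be the solution of \eqref{e:hj}--\eqref{e:init}.

\begin{lemma}[Lipschitz continuity in space]\label{l:lip}
There is a constant $L$ such that $|u(t,x)-u(t,y)|\le L|x-y|$ for all $t,x,y$.
\end{lemma}

\begin{proof}
Put $\lambda:=(2C_1)^{1/\alpha}$ and $\ell(t):=C_2+(1+C_2)e^{\lambda t}$ for all $t\in\R$.
Since $\int_0^\infty(1-e^{-\lambda\tau})\,d\nu=\lambda^\alpha$,
\begin{equation}\label{e:ell}
\int_0^\infty\bigl(\ell(t)-\ell(t-\tau)\bigr)\,d\nu=2C_1(1+C_2)e^{\lambda t}\ge C_1(1+\ell(t))\quad\text{for $t\ge0$.}
\end{equation}
The function
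$$
w(t,x):=\max_{\xi\in\R^d}\{u(t,x-\xi)-\ell(t)|\xi|\},\qquad t\le T,
$$
is continuous, periodic and $\ell(t)$-Lipschitz in $x$.
For $t\le0$ it equals $u_0$, since $\ell\ge C_2$.

Let $\phi$ test $w$ from above at $z=(t,x)$.
Then $p:=D\phi(z)$ satisfies $|p|\le\ell(t)$.
Let $\xi$ be a maximizer for $w(z)$ and put $y:=x-\xi$.
We have $w(s,x'+\xi)\ge u(s,x')-\ell(s)|\xi|$ for all $(s,x')$, with equality at $(t,y)$.
Hence $\phi(s,x'+\xi)+\ell(s)|\xi|$ tests $u$ from above at $(t,y)$ with gradient $p$, and by \eqref{e:ell}
$$
K[w](z)\le K[u](t,y)-C_1(1+\ell(t))|\xi|.
$$
Since $w(z)\le u(t,y)$, assumptions (A3) and (A2$'$) give
$$
H(z,w(z),p)\le H(t,y,u(t,y),p)+C_1(1+\ell(t))|\xi|.
$$
Adding these inequalities, we see that $w$ is a subsolution.
So $w\le u$ by Theorem \ref{t:comp}, which is the claim with $L=\ell(T)$.
\end{proof}

\begin{lemma}[H\"older continuity in time]\label{l:holder}
There is a constant $M$ such that $|u(t,x)-u(s,x)|\le M|t-s|^\alpha$ for all $t,s,x$.
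\end{lemma}

\begin{proof}
Set $A:=\max\{|H(z,u(z),p)|:z\in\Qb,\ |p|\le L\}$ and
$$
\kappa:=\int_0^1\bigl(2-(1+\tau)^\alpha-(1-\tau)^\alpha\bigr)\,d\nu.
$$
Then $0<\kappa<\infty$, since the integrand is $O(\tau^2)$ and is positive by strict concavity.
Fix $M>2A/\kappa$, and suppose that $\theta:=\max\{u(t,x)-u(s,x)-M|t-s|^\alpha\}>0$.
Fix $n>L^2/(4\theta)$.
As in Section \ref{s:comp}, the function
$$
\Psi(z,\zeta):=u(z)-u(\zeta)-n|x-y|^2-M|t-s|^\alpha
$$
attains its maximum over $((-\infty,T]\times\R^d)^2$ at points $z=(t,x)$ and $\zeta=(s,y)$ with $t,s\in[0,T]$.
We have $h:=|t-s|>0$, for otherwise
$$
\theta\le\Psi(z,\zeta)\le L|x-y|-n|x-y|^2\le L^2/(4n)<\theta.
$$

If $t>0$, the penalization tests $u$ from above at $z$, and its gradient has norm at most $L$ by Lemma \ref{l:lip}.
So $-\infty<K[u](z)\le A$.
If $t=0$, then $K[u](z)=0$ and the same bounds hold.
In the same way $-A\le K[u](\zeta)<\infty$.

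The integrand of $K[u](z)-K[u](\zeta)$ equals $\Psi(z,\zeta)-\Psi(z-\tau,\zeta-\tau)$, so it is nonnegative.
For $\tau<h$, adding the inequalities $\Psi(z-\tau,\zeta)\le\Psi(z,\zeta)$ and $\Psi(z,\zeta-\tau)\le\Psi(z,\zeta)$ shows that it is at least $M(2h^\alpha-(h+\tau)^\alpha-(h-\tau)^\alpha)$.
Hence, by scaling,
$$
2A\ge K[u](z)-K[u](\zeta)\ge M\int_0^h\bigl(2h^\alpha-(h+\tau)^\alpha-(h-\tau)^\alpha\bigr)\,d\nu=M\kappa,
$$
contrary to the choice of $M$.
\end{proof}

The two lemmas give Theorem \ref{t:main}(iii) with $C_3=\max\{L,M\}$.
The last assertion of the theorem follows because $H=b(t,x)\cdot p$ satisfies (A1), (A2$'$) and (A3).

\end{document}
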